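# The Exponent of the $k$-Universal Guard Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many vertex guards are needed to guard $k$ polygons on the same $n$ points simultaneously. The known bounds for simple polygons were $5n/9$ from below and $(1-(2/3)^k)n$ from above. We show that the answer is $(1-k^{-1/2+o(1)})n$ for $n\ge k^2$, both for simple polygons and for polygons with holes. More precisely, $\Omega(n/\sqrt k)$ points can always be left without a guard, and there are $k$ simple polygons for which only $O(n\sqrt{\log k/k})$ can. The upper bound on the number of guards comes with an efficient algorithm.

## 1 Introduction

The Art Gallery Problem asks how many guards it takes to see all of a polygon. For one simple polygon with $n$ vertices, the worst-case answer is $\lfloor n/3\rfloor$, by the theorem of Chvátal [8] and its short proof by Fisk [12].

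Fekete, Li, Mitchell and Scheffer [11] asked what happens when the vertices are known but the walls are not. If every polygonalization of the point set is possible, they showed that nearly all points may need a guard. They also introduced the *$k$-universal* problem, in which the walls form one of $k$ given polygons, and one set of vertex guards must work for all of them. The parameter $k$ measures the uncertainty, and the question is how fast the price of this uncertainty grows.

The bounds in [11] leave this rate open. The upper bound leaves an exponentially small fraction of the points unguarded, while the lower bounds stop at $5n/9$ for $k\ge6$. The authors ask whether the upper bound can be improved, and what lower bounds hold for $k\ge7$. In this paper we determine the rate up to a factor $O(\sqrt{\log k})$.

### Related Work

O'Rourke [14] surveys classical art gallery theorems. Caro and Henning [5] study simultaneous domination of several abstract graphs. Fabila-Monroy and Wood [10] ask how many triangulations are needed to cover all triangles spanned by a point set.

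Our lower bound uses thin regions that are seen by only three vertices, in the spirit of the *chambers* of [11]. The general construction there places one prescribed chamber in a polygon. We need linearly many in each polygon, and those of different polygons must interact almost at random.

To analyze this interaction we use the container method, which goes back to Kleitman and Winston [13] and was developed for hypergraphs in [2, 16]. Balogh and Solymosi [4] applied it to collinear triples in random subsets of grids; see also [3, 7, 15]. The idea of taking a sparse random subset of a grid comes from this line of work. We prove the container lemma that we need from scratch, with a weighted potential that keeps the loss down to $\sqrt{\log k}$.

Our upper bound applies Spencer's deletion argument [17] to triangulations. Logarithmic improvements of that argument for hypergraphs with few short cycles are due to Ajtai et al. [1] and to Duke, Lefmann and Rödl [9].

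### Our Results

Let $\boldsymbol u_k(n)$ and $\boldsymbol h_k(n)$ be the $k$-universal guard numbers for simple polygons and for polygons with holes; see Section 2.

**Theorem 1.** *There is an absolute constant $C$ such that, for all $k\ge2$ and $n\ge k^2$,*
$$\Big(1-C\sqrt{\tfrac{\ln k}{k}}\Big)n\;\le\;\boldsymbol u_k(n)\;\le\;\boldsymbol h_k(n)\;\le\;\Big(1-\tfrac{2}{\sqrt{45k}}\Big)n .$$

Table 1 compares this with the earlier bounds. The new upper bounds hold for all $n$ and are the better ones for every $k\ge5$. The constant $C$ is large, so the new lower bound is an asymptotic statement.

| | lower bound, both numbers | upper bound, $\boldsymbol u_k(n)$ | upper bound, $\boldsymbol h_k(n)$ |
|---|---|---|---|
| stated in [11] | $5n/9$ for $k\ge 6$ | $(1-(2/3)^k)\,n$ | $(1-(5/8)^k)\,n$ |
| this paper | $(1-O(\sqrt{\log k/k}))\,n$ | $(1-2/\sqrt{27k})\,n$ | $(1-2/\sqrt{45k})\,n$ |

*Table 1: Bounds for the $k$-universal guard numbers.*

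## 2 Preliminaries

Polygons are closed regions. A point $p$ of a polygon $P$ *sees* a point $q$ if the segment $pq$ lies in $P$.

Let $A$ be a family of polygons that all have the vertex set $S$. A set $G\subseteq S$ is a *guard set* for $A$ if, in each $P\in A$, every point is seen by a point of $G$. We call the points of $S\setminus G$ *unguarded*.

The number $\boldsymbol u_k(n)$ is the largest size of a minimum guard set, taken over all sets $S$ of $n$ points and all families of at most $k$ simple polygons with vertex set $S$. The number $\boldsymbol h_k(n)$ is defined in the same way with holes allowed. Thus $\boldsymbol u_k(n)\le\boldsymbol h_k(n)$.

We write $[k]=\{1,\dots,k\}$. A *row of slope $j$* is a line $y=jx+c$ with $j\in[k]$ and $c\in\mathbb Z$. Every integer point lies on exactly $k$ rows, and two rows share at most one point. A row is *rich* for a set $X$ if it contains at least three points of $X$.

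## 3 Bounds for the $k$-Universal Guard Numbers

### 3.1 Lower Bound for $\boldsymbol u_k(n)$

The approach has three steps.

1. For any set $X$ of integer points, we build one polygon per slope so that every rich row needs a guard.
2. We show that a set with no three points on a row is confined to a small region, and that this region is determined by a few of its points.
3. We choose $X$ at random and use the second step to show that every large subset of $X$ contains all the points of $X$ on some rich row.

#### 3.1.1 The Construction of the Polygons

The polygon for slope $j$ visits the rows of that slope from bottom to top and makes a thin spike in each rich row.

**Lemma 2.** *Let $X$ be a finite nonempty set of integer points. There is a set $S$ in general position, consisting of a copy of each point of $X$ and two further points, and there are simple polygons $P_1,\dots,P_k$ with vertex set $S$, such that the following holds. For every rich row $\ell$ of slope $j$, some vertex of $P_j$ is seen by no vertices other than copies of points of $X\cap\ell$.*

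*Proof.* Choose integer points $z^-$ and $z^+$ on a vertical line strictly to the right of $X$. Take $z^-$ so low and $z^+$ so high that, for every slope in $[k]$, their rows lie strictly below and strictly above all of $X$, respectively. Obtain $S$ by slightly perturbing $X\cup\{z^-,z^+\}$ into general position. We say that a perturbed point belongs to the rows of its original.

Fix $j$ and apply the shear $(x,y)\mapsto(x,y-jx)$. The rows of slope $j$ become horizontal lines at integer heights. For a sufficiently small perturbation, the following hold for every $j$, because they are strict inequalities that hold before perturbing.

- **(a)** Every point is at vertical distance less than $1/4$ from its row, and the points of a row keep their left-to-right order.
- **(b)** If $p$ and $q$ belong to the same row, then all points of lower rows lie strictly below the line $pq$, and all points of higher rows lie strictly above it.
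- **(c)** All copies of points of $X$ lie strictly to the left of the line $z^-z^+$.

Consider a nonempty row. Let $a$ be its leftmost point, and let $c_1,\dots,c_r$ be its other points, ordered by increasing slope of $ac_i$. The *path* of the row is
$$\langle c_1,a,c_2,\dots,c_r\rangle .$$
For $r=1$ this means $\langle c_1,a\rangle$, and for $r=0$ it is the single point $a$. The path does not cross itself, since the $c_i$ appear in radial order around $a$.

Join the last point of each path to the first point of the path in the next nonempty row above. We call these segments *links*. The result is a chain from $z^-$ to $z^+$ through all of $S$. Let $P_j$ be bounded by this chain and the edge $z^+z^-$.

*The polygon is simple.* By (c), the edge $z^+z^-$ meets the chain only in its endpoints. By (a), two paths or links can meet only if both are incident to a common row. So it suffices to consider one row with its incoming and outgoing link. For $r=0$ the two links share only $a$, by general position.

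Let $r\ge1$. By (b), the incoming link lies strictly below the line $ac_1$, except for its endpoint $c_1$. The path and the outgoing link lie on or above this line, and the outgoing link does not contain $c_1$. Likewise, the outgoing link lies strictly above the line $ac_r$, except for its starting point, while the path lies on or below that line. Hence there is no crossing.

*Every rich row has a spike.* By (c), the interior of $P_j$ is on the right-hand side when we walk down from $z^+$ to $z^-$. It is therefore on the right-hand side along the whole boundary.

Let $r\ge2$. The walk $\langle c_1,a,c_2\rangle$ turns right at $a$, since $ac_2$ has larger slope than $ac_1$. So the interior angle at $a$ is the convex angle between $ac_1$ and $ac_2$. Any vertex that sees $a$ must lie in this closed wedge. By (b), the wedge contains no point of another row. In fact, its only points of $S$ are $a$, $c_1$ and $c_2$. ∎

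#### 3.1.2 Sets with No Three Points on a Row

For the rest of Section 3.1, let $k$ be sufficiently large and $n\ge k^2$. We work in the grid
$$\Gamma=[k]\times[4n].$$
Let $\mathcal L$ be the set of rows that meet $\Gamma$. Such a row has $1-k^2\le c\le 4n-1$, so $|\mathcal L|\le5kn$. Each row contains at most $k$ points of $\Gamma$. We set
$$D=\big\lceil 2\sqrt{k\ln k}\,\big\rceil,\qquad T=\lceil 5120\,nD/k\rceil,\qquad K=50000 .$$
Note that $T=\Theta(n\sqrt{\ln k/k})$.

We start with an averaging argument.

**Lemma 3.** *Let $Y$ be a finite set of points with weights $w(y)\in(0,1]$ of total $\omega$. Suppose that each point of $Y$ is assigned exactly $r$ rows through it, all from a family of at most $L$ rows, and that $r\omega\ge2L$. Then there is an $x\in Y$ such that the other points of $Y$ on the rows assigned to $x$ have total weight at least $r^2\omega/(2L)$.*

*Proof.* Let $\omega_\ell$ be the total weight of the points to which $\ell$ is assigned, so that $\sum_\ell\omega_\ell=r\omega$. Define
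$$g(x)=\sum_{\ell\text{ assigned to }x}\big(\omega_\ell-w(x)\big).$$
Rows through $x$ share no other point, so $g(x)$ is at most the weight in question. By the Cauchy–Schwarz inequality,
$$\sum_{x\in Y} w(x)g(x)=\sum_\ell\omega_\ell^2-r\sum_{x\in Y}w(x)^2\;\ge\;\frac{r^2\omega^2}{L}-r\omega\;\ge\;\frac{r^2\omega^2}{2L}.$$
Dividing by $\omega$ gives the claim. ∎

The next lemma is the main technical step. For $\mathcal M\subseteq\mathcal L$, let $\Gamma_{\mathcal M}$ be the set of points of $\Gamma$ that lie on at least $k/2$ rows of $\mathcal M$.

**Lemma 4.** *For every $\mathcal M\subseteq\mathcal L$ there is a map that assigns to each $F\subseteq\Gamma$ a set $B(F)\subseteq\Gamma$ with $|B(F)|\le Knk^{1/8}$, and that has the following property. If $U\subseteq\Gamma_{\mathcal M}$ has no three points on a row of $\mathcal M$, then there is an $F\subseteq U$ with $|F|\le T$ and $U\subseteq F\cup B(F)$.*

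*Proof.* The idea is to examine the grid points one at a time. A point of $U$ either opens many new rows, or it is the second point on many rows and so excludes the rest of those rows. A single weight function measures both kinds of progress.

**The procedure.** We maintain disjoint sets $F$ and $B$, starting with $F=\emptyset$ and $B=\Gamma_{\mathcal M}$. A row of $\mathcal M$ is *marked* if it contains a point of $F$. Let $d(y)$ be the number of marked rows through $y$, and put
$$\rho=k^{-1/(8D)},\qquad w(y)=\rho^{\min\{d(y),D\}},\qquad W=\sum_{y\in B}w(y).$$
All weights lie in $[k^{-1/8},1]$. There are two operations on a point $x\in B$.

- To *reject* $x$, remove it from $B$.
- To *accept* $x$, remove from $B$ both $x$ and all points on the currently marked rows through $x$. Then add $x$ to $F$.

Neither operation increases any weight.

While $W>Kn$, take the point $x\in B$ whose acceptance would decrease $W$ the most, breaking ties by a fixed order. Accept it if $x\in U$, and reject it otherwise.

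Each step shrinks $B$, so the procedure stops for every input set. At the end, $|B|\le k^{1/8}W\le Knk^{1/8}$. We define $B(F)$ as the final set $B$ when the input set is $F$.

**Correctness.** Let $U$ be as in the statement. We have $F\subseteq U\subseteq F\cup B$ throughout. Indeed, a marked row through an accepted point $x$ contains $x$ and an earlier point of $F$, and so it contains no further point of $U$.

An examined point belongs to $U$ exactly when it belongs to the final set $F$. Running the procedure on $F$ instead of $U$ therefore produces the same steps. This shows that $U\subseteq F\cup B(F)$.

**The size of $F$.** We claim that, as long as $W>Kn$ and $|F|<T$, some acceptance decreases $W$ by at least $W\ln k/T$. We distinguish two cases.

*Case 1: The points $y\in B$ with $d(y)\ge D$ have total weight $\omega\ge W/2$.*

Assign $D$ marked rows to each of these points. There are at most $L=kT$ marked rows, and
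$$D\omega>25000\,nD\ge2kT .$$
So Lemma 3 applies. Accepting the point that it provides removes from $B$ a weight of at least
$$\frac{D^2\omega}{2kT}\ge\frac{D^2W}{4kT}\ge\frac{W\ln k}{T}.$$

*Case 2: The points $y\in B$ with $d(y)<D$ have total weight $\omega\ge W/2$.*

Each of these points lies on at least $k/2-D\ge\lceil k/4\rceil$ unmarked rows of $\mathcal M$. Assign $r=\lceil k/4\rceil$ such rows to each, and take $L=5kn$. Again $r\omega\ge2L$.

Accepting the point provided by Lemma 3 marks its assigned rows. This multiplies by $\rho$ the weights of a set of points of total weight at least
$$\frac{r^2\omega}{2L}\ge\frac{kW}{320\,n}.$$
Since $1-e^{-s}\ge s/2$ for $0\le s\le1$, we have $1-\rho\ge\ln k/(16D)$. So $W$ decreases by at least
$$\frac{Wk\ln k}{5120\,nD}\ge\frac{W\ln k}{T}.$$

This proves the claim. The procedure always examines a point with the largest decrease, and initially $W\le4kn$. After $T$ acceptances we would thus have
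$$W\le4kn\,(1-\ln k/T)^T\le4n\le Kn,$$
at which point the procedure stops. Hence $|F|\le T$. ∎

#### 3.1.3 The Construction of the Point Set

Choose $p_1,\dots,p_{n-2}$ independently and uniformly from $\Gamma$. Call an index $i$ *good* if at least $k/2$ of the rows through $p_i$ contain no $p_l$ with $l\ne i$, and *bad* otherwise. In particular, the point of a good index is chosen only once.

**Lemma 5.** *With probability at least $3/4$, there are at most $20n/k$ bad indices.*

*Proof.* Fix $i$ and condition on $p_i$. The probability that $p_l=p_i$ for some $l\ne i$ is at most $n/|\Gamma|=1/(4k)$.

Let $Z$ count the indices $l$ for which $p_l\ne p_i$ lies on a row through $p_i$. These rows contain at most $k^2$ grid points. So $Z$ is binomial, with mean and variance at most $k/4$. Chebyshev's inequality gives $\Pr[Z>k/2]\le4/k$.

If $p_i$ is not repeated and $Z\le k/2$, then $i$ is good. Thus $i$ is bad with probability at most $5/k$, and Markov's inequality finishes the proof. ∎

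**Lemma 6.** *With probability at least $3/4$, the following holds for every set $I$ of $4T$ good indices. Some row contains at least three points $p_i$ with $i\in I$, and no point $p_l$ with $l\notin I$.*

*Proof.* Put $m=4T$. Fix a set $I$ of $m$ indices. Let $E_I$ be the event that all indices in $I$ are good and that there is no row as in the statement.

Condition on the points $p_l$ with $l\notin I$, and let $\mathcal M$ consist of the rows of $\mathcal L$ that contain none of them. This fixes the map of Lemma 4. The points $p_i$ with $i\in I$ are still independent and uniform.

If $E_I$ occurs, then these $m$ points are distinct, lie in $\Gamma_{\mathcal M}$, and include no three on a row of $\mathcal M$. By Lemma 4, there is then a set $J\subseteq I$ with $|J|\le T$ such that
$$p_i\in B(\{p_j: j\in J\})\qquad\text{for all } i\in I\setminus J .$$

Fix $J$ and condition also on the points indexed by $J$. Each of the at least $3m/4$ remaining points satisfies this requirement independently, with probability at most
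$$\beta=\frac{Knk^{1/8}}{4kn}=\frac K4\,k^{-7/8}<1 .$$
There are at most $2^m$ choices of $J$, so $\Pr[E_I]\le2^m\beta^{3m/4}$.

Since $m\ge en/\sqrt k$, the number of sets $I$ is at most $(en/m)^m\le k^{m/2}$. The probability that some $E_I$ occurs is therefore at most
$$\big(2\,k^{1/2}\beta^{3/4}\big)^m=\big(2\,(K/4)^{3/4}\,k^{-5/32}\big)^m .$$
For large $k$ this is at most $1/4$. ∎

Combining Lemmas 2, 5 and 6 gives the lower bound.

**Theorem 7.** *There is an absolute constant $C$ such that $\boldsymbol u_k(n)\ge(1-C\sqrt{\ln k/k})\,n$ for all $k\ge2$ and $n\ge k^2$. The point sets can be chosen in general position.*

*Proof.* For $k$ below any fixed threshold, the bound is trivial if $C$ is large. So let $k$ be large, and fix an outcome that satisfies the conclusions of Lemmas 5 and 6.

Let $X$ consist of the points $p_i$. If some of them coincide, add points $(0,4n),(0,4n+1),\dots$ until $|X|=n-2$. The added points lie on no row of $\mathcal L$. Let $S$ and $P_1,\dots,P_k$ be given by Lemma 2, so that $|S|=n$. Let $G$ be a guard set for these polygons.

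Suppose that there are $4T$ good indices $i$ for which the copy of $p_i$ is unguarded. By Lemma 6, there is a rich row $\ell$ such that the copies of all points of $X\cap\ell$ are unguarded. By Lemma 2, some vertex of one of the polygons is then seen by no guard, a contradiction.

Good indices give distinct points. So at most $20n/k+2$ points of $S$ do not come from a good index, and we obtain
$$|S\setminus G|\le4T+\frac{20n}{k}+2=O\Big(n\sqrt{\tfrac{\ln k}{k}}\Big). \qquad ∎$$

### 3.2 Upper Bounds for $\boldsymbol u_k(n)$ and $\boldsymbol h_k(n)$

The approach is to triangulate all $k$ polygons and to treat their triangles together. We use the following standard observation, which holds because each corner of a triangle sees the whole triangle.

**Observation 8.** *Triangulate each polygon of a family with vertex set $S$. If $U\subseteq S$ does not contain all three corners of any triangle, then $S\setminus U$ is a guard set for the family.*

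**Theorem 9.** *For all $k\ge1$ and $n\ge3$,*
$$\boldsymbol u_k(n)\le\Big(1-\frac2{\sqrt{27k}}\Big)n\qquad\text{and}\qquad\boldsymbol h_k(n)\le\Big(1-\frac2{\sqrt{45k}}\Big)n .$$
*Guard sets within these bounds can be computed deterministically in time $O(kn)$ and $O(kn\log n)$, respectively.*

*Proof.* A triangulation of a polygon with $h$ holes has $n+2h-2$ triangles [14], and $h<n/3$. So there are at most $\mu n$ triangles in total, where $\mu=k$ for simple polygons and $\mu=5k/3$ for polygons with holes.

Select each point independently with probability $p=1/\sqrt{3\mu}$. Then discard one corner of each triangle whose three corners were selected. The expected number of remaining points is at least
$$pn-\mu np^3=\frac{2n}{\sqrt{27\mu}} .$$
Observation 8 now gives both bounds.

For the algorithm, give each point $v$ a value $q_v$, initially $p$, and consider
$$\Phi=\sum_vq_v-\sum_{\text{triangles }abc}q_aq_bq_c .$$
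This function is affine in each $q_v$. We can therefore set the values to $0$ or $1$, one after another, without decreasing $\Phi$. Each decision inspects only the triangles at $v$, so all decisions together take $O(kn)$ arithmetic operations. Selecting the points with $q_v=1$ and discarding as above leaves at least $\Phi$ points. Triangulating a polygon takes time $O(n)$ without holes [6] and $O(n\log n)$ with holes. ∎

Theorems 7 and 9 together prove Theorem 1.

## 4 Other Variants

We first record what the proofs give for a weaker covering requirement. We then show that the logarithm in Theorem 7 can be matched when the triangulations have few segments in common.

### 4.1 Seeing Only the Vertices

The point that is missed in Lemma 2 is a vertex, so the lower bound does not depend on guarding the interiors.

**Corollary 10.** *The bounds of Theorem 1 remain valid if the guards have to see only the vertices of each polygon, that is, if they have to dominate $k$ visibility graphs simultaneously.*

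### 4.2 Families with Little Overlap

We use the following theorem of Duke, Lefmann and Rödl [9].

> There is a constant $c_0>0$ with the following property. Let $\Delta\ge2$, and consider a system of triples on $N$ points in which every point lies in at most $\Delta$ triples and no two triples share two points. Then some set of at least $c_0N\sqrt{\ln\Delta/\Delta}$ points contains no triple.

**Theorem 11.** *For every $\varepsilon\in(0,1/2)$ there is a $c_\varepsilon>0$ such that the following holds. Suppose that $k\ge2$ polygons on the same $n$ points, possibly with holes, have triangulations such that every segment occurs in at most $k^{1/2-\varepsilon}$ of them. Then they have a guard set of size at most $(1-c_\varepsilon\sqrt{\ln k/k})\,n$.*

*Proof.* By Theorem 9, we may assume that $k$ is large in terms of $\varepsilon$. There are at most $2kn$ distinct triangles, and each segment is a side of at most $2k^{1/2-\varepsilon}$ of them. So at most $6nk^{3/2-\varepsilon}$ pairs of triangles share a side.

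Select each point independently with probability $p=k^{-1/2+\varepsilon/4}$, and put $\Delta=24k^{\varepsilon/2}$. We discard two kinds of selected points.

- Discard each point that lies in more than $\Delta$ fully selected triangles. The expected number of such points is at most $3\cdot2knp^3/\Delta=pn/4$.
- Discard one point from each fully selected pair of triangles with a common side. The expected number of such pairs is at most $6nk^{3/2-\varepsilon}p^4=6k^{-\varepsilon/4}pn\le pn/4$.

For some outcome, at least $pn/2$ points remain. The triangles on these points satisfy the hypotheses of the theorem above. So there is a set of at least
$$c_0\,\frac{pn}2\sqrt{\frac{\ln\Delta}{\Delta}}\;\ge\; c_\varepsilon\, n\sqrt{\frac{\ln k}{k}}$$
points that contains no triangle, and Observation 8 applies. ∎

The theorem of [9] also applies directly to the spikes $\{a,c_1,c_2\}$ of Lemma 2. Each point lies in at most $k$ spikes, and two spikes share at most one point. Hence, for any choice of $X$, some $\Omega(n\sqrt{\log k/k})$ points contain no spike. Our analysis of these spikes is therefore optimal up to a constant factor.

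## 5 Conclusion

We have shown that the fraction of points that can be left unguarded in $k$ polygons decays like $k^{-1/2+o(1)}$. We have not determined its exact order, as a factor $O(\sqrt{\log k})$ remains between the two bounds. Does Theorem 11 hold without its assumption on the overlap? A counterexample would need many segments that are shared by a large number of the triangulations.

Other questions also remain open. What is the right trade-off when $n<k^2$? Is there an explicit construction that matches Theorem 7? What are the exact values for small $k$, starting with $\boldsymbol u_2(n)$?
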